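\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Double cosets of pattern subgroups]{Double cosets of pattern subgroups and Thompson's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a permutation $w\in S_n$, put $U_w=U\cap{}^wU$, where $U=U_n(q)$ is the unitriangular group over $\F_q$. Thompson conjectured that $|U_r\backslash U/U_s|$ is always a polynomial in $q$. We disprove this by showing that these numbers are universal: up to an explicit polynomial factor, the number of $\F_q$-points of any scheme of finite type over $\Z$ is a $\Z[q]$-linear combination of them. Subgroups $U_r$ of nilpotency class at most $5$ suffice. We also prove the conjecture when $U_r$ is abelian.
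\end{abstract}

\maketitle

\section{Introduction}

Let $U=U_n(q)$ be the group of upper unitriangular $(n\times n)$-matrices over the finite field $\F_q$. Several counting functions attached to $U$ have been conjectured to be polynomials in $q$. Higman's Conjecture \cite{Hig} concerns the number of conjugacy classes, and the conjectures of Lehrer \cite{Leh} and Isaacs \cite{Is} concern the number of irreducible characters of each degree. The supercharacters of Andr\'e \cite{An} break these counts into pieces, and Le \cite{Le} reduces each piece to a pattern subgroup $U_w=U\cap{}^wU$ of a smaller unitriangular group. For the same subgroups there is a conjecture of Thompson, recorded in \cite[Section 2]{Le}.

\medskip\noindent
\textbf{Thompson's Conjecture.} \emph{Given $r,s\in S_n$, some polynomial in $\Z[q]$ takes the value $|U_r\backslash U/U_s|$ at every prime power $q$.}
\medskip

This number counts the orbits of $U$ on a product of two Schubert cells. Related counts are known to be polynomial, among them the number of $U$-classes in $\GL_n(q)$, by Alperin \cite{Al}, and the number of matrices of given rank supported on the diagram of a permutation, by Lewis and Morales \cite{LM}. Dipper and Guo \cite{DG} study the permutation modules of $U$ on flags. Polynomiality questions for Jordan types in pattern subgroups are treated in \cite{KT,MRS}.

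The classical negative results use more general patterns. Stembridge \cite{St} finds a support for which the number of invertible matrices is not a polynomial. Belkale and Brosnan \cite{BB} prove that counts of this kind span the point counts of all schemes, and Halasi and P\'alfy \cite{HP} find pattern groups with non-polynomial class number. Pak and Soffer \cite{PS} use such groups as evidence against Higman's Conjecture. These constructions do not apply directly to Thompson's problem, where the only data are two permutations.

We prove that Thompson's numbers are nevertheless universal in the sense of Belkale and Brosnan, even when $U_r$ has nilpotency class at most $5$ (Theorem \ref{main}). In particular, for all large $n$ the conjecture fails in every characteristic, and it cannot be repaired by splitting the primes into residue classes (Corollary \ref{false}). It does hold when $U_r$ is abelian (Theorem \ref{abelian}). Section \ref{sec:statements} describes the construction and states the results. The lemmas and theorems are proved in Section \ref{sec:proofs}, and the arithmetic consequences are drawn in Section \ref{sec:app}.

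\section{Double cosets and pattern subgroups}
\label{sec:statements}

For a total order $<$ on a finite set $\Omega$, let $U(<)$ be the group of $(\Omega\times\Omega)$-matrices $1+x$ over $\F_q$ with $x_{ab}=0$ unless $a<b$. The conjugates ${}^wU=wUw^{-1}$, $w\in S_n$, are exactly the groups $U(<)$ for the total orders on $\{1,\dots,n\}$. The \emph{flag of} $<$ consists of the coordinate subspaces of $\F_q^\Omega$ given by the initial segments of $<$. Its stabilizer is the group of invertible matrices which are upper triangular for $<$. Thus $U/U_w$ is identified with a Schubert cell, the $U$-orbit of a coordinate flag.

\begin{definition}
Put $t_{r,s}(q):=|U_r\backslash U/U_s|$ and $\Lambda:=\Z[q,q^{-1},(q-1)^{-1}]$. We regard $t_{r,s}$ and the elements of $\Lambda$ as functions on the set of prime powers. Let $\T$ be the $\Lambda$-module spanned by the $t_{r,s}$, for all $n$ and all $r,s\in S_n$ such that $U_r$ has nilpotency class at most $5$.
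\end{definition}

We find three successive families of functions in $\T$. The first counts matrices which intertwine two nilpotent matrices.

\begin{definition}
A \emph{blocked set} is a finite set $\Omega$ with two total orders $<_1,<_2$ and an ordered partition into \emph{blocks}. Write $a\prec b$ if both $a<_1b$ and $a<_2b$. Write $a\ll b$ if the block of $a$ strictly precedes the block of $b$. The \emph{height} of $\Omega$ is the largest number of terms in a sequence which increases for both $\ll$ and $<_1$. Put
\[
N:=\{1+x:\ x_{ab}=0\text{ unless }a\ll b\},\qquad N_i:=N\cap U(<_i)\quad(i=1,2).
\]
A \emph{cut} is a partition $\Omega=\Omega'\sqcup\Omega''$ such that $\Omega'\ll\Omega''$ and neither part contains elements $a,b$ with $a\ll b$ and $b\prec a$. Given a cut, let $\mathcal S(\Omega)$ be the set of triples $(x',x'',h)$ of matrices, indexed by $\Omega'\times\Omega'$, $\Omega''\times\Omega''$ and $\Omega''\times\Omega'$ respectively, such that
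\begin{itemize}
\item the $(a,b)$-entry of $x'$ or $x''$ is zero unless $a\ll b$ and $a\prec b$;
\item the $(a,b)$-entry of $h$ is zero unless $a\prec b$;
\item $x''h=hx'$.
\end{itemize}
\end{definition}

\begin{lemma}\label{blocks}
Let $\Omega$ be a blocked set.
\begin{itemize}
\item[(i)] $|N_1\backslash N/N_2|$ is a $\Z[q]$-linear combination of functions $t_{r,s}$ with $U_r\cong N_1$.
\item[(ii)] For any cut, $|\mathcal S(\Omega)|=q^e|N_1\backslash N/N_2|$ with $e$ independent of $q$.
\item[(iii)] If $\Omega$ has a cut and has height at most $6$, then $|\mathcal S(\Omega)|\in\T$.
\end{itemize}
\end{lemma}

By a \emph{grid graph} we mean a finite subgraph $\Gamma$, not necessarily induced, of the square grid on $\Z^2$. The vertex $(i,j)$ has \emph{level} $i+j$, and is called even or odd accordingly. Consider the matrices $Y$ over $\F_q$ with rows indexed by the even vertices of $\Gamma$, columns indexed by the odd vertices, and $Y_{uv}=0$ unless $uv$ is an edge of $\Gamma$. Summing over these, put
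\[
\kappa(\Gamma):=\sum_Y q^{-3\rk Y}.
\]

\begin{lemma}\label{grid}
For every grid graph $\Gamma$ we have $\kappa(\Gamma)\in\T$.
\end{lemma}

The exponent $3$ connects $\kappa$ with the projective plane.

\begin{definition}
A \emph{diagram} is a finite graph $\Delta$, with multiple edges allowed, in which each vertex has the kind `point' or `line' and each edge is solid or dashed. A \emph{realization} assigns to each vertex an object of that kind in $\mathbb P^2(\F_q)$. A solid edge requires its ends to be equal if they have the same kind, and incident otherwise. A dashed edge requires the negation of this. Let $Z(\Delta)$ be the number of realizations, as a function of $q$.
\end{definition}

\begin{lemma}\label{diagrams}
Realization counts have the following properties.
\begin{itemize}
\item[(i)] If $\Delta$ is planar, then $Z(\Delta)$ is a $\Lambda$-linear combination of functions $\kappa(\Gamma)$.
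\item[(ii)] For any $\Delta$, the function $Z(\Delta)$ is a $\Lambda$-linear combination of functions $Z(\Delta')$ with $\Delta'$ planar.
\item[(iii)] For every affine scheme $X$ of finite type over $\Z$, there is a diagram $\Delta$ with $Z(\Delta)=|\PGL_3(q)|\cdot|X(\F_q)|$.
\end{itemize}
\end{lemma}

Part (iii) is von Staudt's classical construction, which also underlies the theorems of Mn\"ev \cite{Mn} and Belkale--Brosnan \cite{BB}. The idea of passing between ranks and incidence counts comes from \cite{BB} as well. Part (ii) is needed here because the supports in Lemma \ref{grid} are planar. Together the lemmas give our main result.

\begin{theorem}\label{main}
Let $X$ be a scheme of finite type over $\Z$. For every sufficiently large $n$ there are an integer $a\geq0$, polynomials $c_1,\dots,c_k\in\Z[q]$ and permutations $r_i,s_i\in S_n$ such that
\[
(q^2-q)^a\,|\PGL_3(q)|\cdot|X(\F_q)|=\sum_{i=1}^k c_i(q)\,|U_{r_i}\backslash U_n(q)/U_{s_i}|
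\]
for all prime powers $q$. Each $U_{r_i}$ can be taken to have nilpotency class at most $5$.
\end{theorem}

Conversely, the orbit counting lemma gives
\begin{equation}\label{burnside}
t_{r,s}(q)=\frac{|\{(g,u,g')\in U_r\times U\times U_s:\ gu=ug'\}|}{|U_r|\,|U_s|},
\end{equation}
which is a point count divided by a power of $q$. So over $\Z[q,|\GL_3(q)|^{-1}]$, the functions $t_{r,s}$ and the functions $|X(\F_q)|$ span the same module.

\begin{corollary}\label{false}
Thompson's Conjecture is false. More precisely, there is an $n_0$ such that the following hold for all $n\geq n_0$, with $U_r$ of class at most $5$ in both cases.
\begin{itemize}
\item[(i)] For some $r,s\in S_n$, there is no modulus $m$ for which $t_{r,s}$ agrees with a polynomial on all large primes $p\equiv1\pmod m$.
\item[(ii)] For each prime $p$, there are $r,s\in S_n$ such that $t_{r,s}$ agrees with no polynomial on the set of powers of $p$.
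\end{itemize}
\end{corollary}

The bound on the class cannot be lowered to $1$.

\begin{theorem}\label{abelian}
If $U_r$ is abelian, then $t_{r,s}\in\Z[q]$ for every $s\in S_n$.
\end{theorem}

\section{The proofs}
\label{sec:proofs}

We take the statements in order, leaving Corollary \ref{false} for Section \ref{sec:app}. The first proof uses the following fact \cite{KL,De}. Let $L$ be a product of general linear groups over $\F_q$, with Weyl group $W_L$ and upper and lower triangular subgroups $B^+$ and $B^-$. For $u,v\in W_L$,
\begin{equation}\label{Rpoly}
|(B^+vB^+\cap B^-uB^+)/B^+|=R_{u,v}(q),
\end{equation}
where $R_{u,v}\in\Z[q]$, $R_{v,v}=1$, and $R_{u,v}=0$ unless $u\leq v$ in the Bruhat order.

\begin{proof}[Proof of Lemma \ref{blocks}]
(i) Let $<_0$ be the total order which extends $\ll$ and is opposite to $<_1$ on each block. Identify $U(<_0)$ with $U=U_n(q)$, where $n=|\Omega|$. Then $U\cap U(<_1)=N_1$, so $N_1=U_r$ for some $r$. Let $L$ be the group of invertible block diagonal matrices, and define $B^\pm\leq L$ using $<_0$. Elements of $B^-$ are upper triangular for $<_1$. Hence $B^-$ normalizes $N_1$.

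In the list given by $<_2$, rearrange the elements of each block among their own places so that they increase for $<_0$. Let $F$ be the flag of the resulting order. Its stabilizer in $NL$ lies between $B^+$ and $NB^+$. Therefore
\[
\pi:NL\cdot F\longrightarrow L/B^+,\qquad glF\longmapsto lB^+\quad(g\in N,\ l\in L),
\]
is well defined and $L$-equivariant, and its fibres are the $N$-orbits. The number of $N_1$-orbits on a fibre is constant over each $B^-$-orbit of $L/B^+$. Denote its value over $B^-uB^+/B^+$ by $\phi_u$.

For $v\in W_L$ the flag $vF$ is a coordinate flag, so its stabilizer in $U$ is $U_{s(v)}$ for some $s(v)\in S_n$. Its $U$-orbit is $\pi^{-1}(B^+vB^+/B^+)$. Counting the $N_1$-orbits fibre by fibre and using \eqref{Rpoly}, we get
\[
t_{r,s(v)}=\sum_{u\in W_L}R_{u,v}\,\phi_u .
\]
This system is unitriangular over $\Z[q]$, so each $\phi_u$ is a $\Z[q]$-linear combination of the $t_{r,s(v)}$. The flag of $<_2$ equals $uF$ for some $u\in W_L$, and its stabilizer in $N$ is $N_2$. For this $u$ we have $\phi_u=|N_1\backslash N/N_2|$.

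\medskip
(ii) Write $N=M\rtimes K$, where $K$ consists of the elements of $N$ which are block diagonal for $\Omega'\sqcup\Omega''$, and $M$ is the additive group of all $(\Omega'\times\Omega'')$-matrices. Likewise $N_i=M_i\rtimes K_i$, with $M_i=M\cap N_i$ and $K_i=K\cap N_i$. Put $H:=K_1\cap K_2$.

By the definition of a cut, each off-diagonal position of $K$ is a position of $K_1$ or of $K_2$. Thus $|K_1||K_2|/|H|=|K|$, that is, $K=K_1K_2$. Consequently every $(N_1,N_2)$-double coset meets $M$. For $m\in M$, $m_i\in M_i$ and $k_i\in K_i$, the product $m_1k_1mk_2m_2$ lies in $M$ exactly when $k_1=k_2^{-1}\in H$. So the double cosets correspond to the orbits of $H$, acting by conjugation, on the vector space $M/(M_1+M_2)$.

The trace pairing identifies the dual of this space with the $(\Omega''\times\Omega')$-matrices $h$ such that $h_{ab}=0$ whenever $b<_1a$ or $b<_2a$. These are the matrices supported on the pairs $a\prec b$. The elements of $H$ are the pairs $(1+x',1+x'')$ with $x',x''$ supported as in the definition of $\mathcal S(\Omega)$, and such a pair fixes $h$ if and only if $x''h=hx'$. A linear map fixes as many vectors as its dual does. The orbit counting lemma now gives $|\mathcal S(\Omega)|=|H|\cdot|N_1\backslash N/N_2|$.

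\medskip
(iii) The algebra $J=N_1-1$ satisfies $J^6=0$, and the $i$-th term of the lower central series of $N_1$ lies in $1+J^i$. So $N_1$ has class at most $5$, and (i) and (ii) apply.
\end{proof}

The idea of the next proof is that the edges between two adjacent levels of $\Gamma$ form the intersection of two staircases. We make $h$ contain three copies of $Y$, related by triangular changes of basis, and impose the two staircases on different copies.

\begin{proof}[Proof of Lemma \ref{grid}]
The empty graph gives $\kappa=1=t_{1,1}$, so assume that $\Gamma$ is nonempty.

\smallskip
\emph{Step 1: Two staircases.} Order each level $\Gamma_t$ by the first coordinate. For $t$ even and $t'=t\pm1$, let $E\subset\Gamma_t\times\Gamma_{t'}$ be the set of edges between these levels, and put
\begin{align*}
E^+&:=\{(u,v):\ u\leq u_1\text{ and }v\geq v_1\text{ for some }(u_1,v_1)\in E\},\\
E^-&:=\{(u,v):\ u\geq u_2\text{ and }v\leq v_2\text{ for some }(u_2,v_2)\in E\}.
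\end{align*}
We claim that $E^+\cap E^-=E$. Let $\delta(u,v)$ be the first coordinate of $v-u$. Its values on $E$ differ by at most $1$. If $(u,v)$ lies in both sets, then $\delta(u_1,v_1)\leq\delta(u,v)\leq\delta(u_2,v_2)$, so one of these inequalities is an equality. This forces $(u,v)=(u_1,v_1)$ or $(u,v)=(u_2,v_2)$, proving the claim.

The space of matrices supported on $E^+$ is stable under multiplication by upper triangular matrices on either side. The same holds for $E^-$ and lower triangular matrices.

The set $\{v:(u,v)\in E^+\}$ is a final segment of $\Gamma_{t'}$ which shrinks as $u$ increases. So there is a list $\sigma^+$ of $\Gamma_t\cup\Gamma_{t'}$, increasing on each level, in which $u\in\Gamma_t$ precedes $v\in\Gamma_{t'}$ exactly when $(u,v)\in E^+$. Similarly there is a list $\sigma^-$, decreasing on each level, in which $u$ precedes $v$ exactly when $(u,v)\in E^-$.

\smallskip
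\emph{Step 2: The blocked set.} Let $\Omega$ consist of symbols $a_u,b_u,c_u$ for each vertex $u$, and three more symbols $d_1,d_2,d_3$. Let $A',B',C'$ be the sets of the $a_u$, the $b_u$ and the $c_u$ with $u$ odd. Define $A'',B'',C''$ likewise with $u$ even, and let $D=\{d_1,d_2,d_3\}$. The blocks, in order, are
\[
\underbrace{A',\ B',\ C',\ D}_{\Omega'},\qquad\underbrace{A'',\ B'',\ C''}_{\Omega''}.
\]
The two orders are given by the following lists, with $d_1,d_2,d_3$ appended at the very end of each.
\begin{itemize}
\item For $<_1$, take the pairs of levels $\{2j-1,2j\}$ with $j$ \emph{increasing}. For each pair, write $\sigma^+$ with every vertex $u$ replaced by the two terms $a_u,b_u$, followed by $\sigma^-$ with every $u$ replaced by $c_u$.
\item For $<_2$, take the pairs of levels $\{2j,2j+1\}$ with $j$ \emph{decreasing}. For each pair, write $\sigma^+$ with every $u$ replaced by $a_u$, followed by $\sigma^-$ with every $u$ replaced by the two terms $b_u,c_u$.
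\end{itemize}
For instance, a single edge from $u\in\Gamma_2$ to $v\in\Gamma_1$ gives
\[
<_1:\ a_u\,b_u\,a_v\,b_v\,c_u\,c_v\,d_1\,d_2\,d_3,\qquad
<_2:\ a_u\,b_u\,c_u\,a_v\,b_v\,c_v\,d_1\,d_2\,d_3 .
\]

Symbols whose levels differ by at least $2$ are ordered oppositely by $<_1$ and $<_2$, so they are incomparable for $\prec$. Within one level, the relations between different blocks are exactly
\begin{equation}\label{inlevel}
a_u\prec b_v\ \ (u\leq v),\qquad b_u\prec c_v\ \ (u\geq v),\qquad a_u\prec c_v\ \ (\text{all }u,v).
\end{equation}
Since $D$ comes last in both orders, $\Omega'\sqcup\Omega''$ is a cut. A sequence increasing for $\ll$ and $<_1$ cannot meet both $D$ and $\Omega''$. So the height is at most $6$.

The symbols $a_u,b_u$ are adjacent in $<_1$. Interchanging them there removes the relation $a_u\prec b_u$ and makes no other change to $\prec$. In the same way, interchanging $b_u,c_u$ in $<_2$ removes only $b_u\prec c_u$. Any set of these interchanges preserves the cut and the bound on the height. Its effect on $\mathcal S(\Omega)$ is to force the corresponding entries of $x'$ and $x''$ to vanish. Let $\mathcal S^\times$ be the set of triples in $\mathcal S(\Omega)$ whose entries at all the positions $(a_u,b_u)$ and $(b_u,c_u)$ are nonzero. By inclusion--exclusion and Lemma \ref{blocks} (iii), we have $|\mathcal S^\times|\in\T$.

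\smallskip
\emph{Step 3: Counting $\mathcal S^\times$.} Separate the indices in $D$ by writing
\[
x'=\begin{pmatrix}x'_0&g\\0&0\end{pmatrix},\qquad h=\begin{pmatrix}h_0&k\end{pmatrix}.
\]
The supports of $g$ and $k$ are unrestricted, and $x''h=hx'$ becomes
\begin{equation}\label{two}
x''h_0=h_0x_0',\qquad x''k=h_0g .
\end{equation}
By \eqref{inlevel},
\[
x_0'=\begin{pmatrix}0&y'&f'\\0&0&z'\\0&0&0\end{pmatrix},\qquad
x''=\begin{pmatrix}0&y''&f''\\0&0&z''\\0&0&0\end{pmatrix},
\]
where all six submatrices are direct sums over the levels. On each level, $y',y''$ are invertible upper triangular, $z',z''$ are invertible lower triangular, and $f',f''$ are arbitrary. The number of choices for $(x_0',x'')$ is a unit of $\Lambda$. Fix one choice.

Write $h_0$ as a $3\times3$ block matrix with blocks $h_{AA},\dots,h_{CC}$, and put $Y:=h_{BB}$. As $y',y'',z',z''$ are invertible, multiplying out shows that the first equation in \eqref{two} is equivalent to
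\begin{gather}
h_{BA}=h_{CA}=h_{CB}=0,\qquad h_{AA}=y''Y(y')^{-1},\qquad h_{CC}=(z'')^{-1}Yz',\label{diag}\\
y''h_{BC}-h_{AB}z'=h_{AA}f'-f''h_{CC}.\label{off}
\end{gather}
These equations split according to the pair consisting of an even level $t$ and an odd level $t'$. The corresponding part of $h_0$ vanishes unless $t'=t\pm1$. If $t'=t-1$, then all of level $t$ precedes level $t'$ in $<_2$, so the allowed support is read off from $<_1$. If $t'=t+1$, the two orders exchange roles. With $*$ denoting no restriction, the allowed supports are
\[
\begin{pmatrix}E^+&E^+&*\\E^+&E^+&*\\0&0&E^-\end{pmatrix}\ \ (t'=t-1),\qquad
\begin{pmatrix}E^+&*&*\\0&E^-&E^-\\0&E^-&E^-\end{pmatrix}\ \ (t'=t+1).
\]
By \eqref{diag} and Step 1, in both cases the conditions on the three diagonal blocks say precisely that this part of $Y$ is supported on $E^+\cap E^-=E$. In the first case, $h_{AB}$ is any matrix supported on $E^+$, and \eqref{off} determines $h_{BC}$. In the second case, $h_{BC}$ is any matrix supported on $E^-$, and \eqref{off} determines $h_{AB}$. The block $h_{AC}$ is always free. Hence the matrices $Y$ which occur are those in the definition of $\kappa(\Gamma)$, and each comes from $q^{e_1}$ matrices $h_0$. Here $e_1$, like $e_2$ and $e_3$ below, depends only on $\Gamma$.

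The column space of $x''$ consists of the vectors whose $C''$-coordinates vanish. So the second equation in \eqref{two} can be solved for $k$ exactly when $h_{CC}\,g_C=0$, where $g_C$ is the $(C'\times D)$-part of $g$. It then has $q^{e_2}$ solutions. Since $|D|=3$ and $\rk h_{CC}=\rk Y$, there are $q^{e_3-3\rk Y}$ such matrices $g$. Therefore $|\mathcal S^\times|$ is $\kappa(\Gamma)$ times a unit of $\Lambda$.
\end{proof}

For Lemma \ref{diagrams} we need a way to remove crossings. A \emph{tile} is a diagram drawn without crossings in a square, whose corners, in cyclic order, are vertices $p,\ell,p',\ell'$ of kinds point, line, point, line. We use the same letters for the values of these vertices. The \emph{weight} of a tile is the number of its realizations with given corner values. Call a function of $q$ and $(p,\ell,p',\ell')$ \emph{planar} if it is a $\Lambda$-linear combination of weights of tiles. By multilinearity, planar functions may be used in place of tiles when building larger tiles or diagrams. Write $[P]$ for $1$ if the statement $P$ holds, and $0$ otherwise.

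Linear combinations of planar graphs are used in this way by Man\v cinska and Roberson \cite{MR}. The first step below is a counting analogue of an observation of Schmidt \cite{Sc} on graphs without quadrangles.

\begin{lemma}\label{cross}
The functions
\[
C_1:=[p=p'][\ell=\ell'][p\in\ell]\qquad\text{and}\qquad C_0:=[p=p'][\ell=\ell'][p\notin\ell]
\]
are planar.
\end{lemma}

\begin{proof}
Let $S_1$ be the weight of the tile with four solid sides and nothing else. Let $S_0$ be the weight of the tile with four dashed sides. If $S_1=1$, then both points lie on both lines, so $p=p'$ or $\ell=\ell'$. Hence
\[
C_1=S_1\bigl([p=p']+[\ell=\ell']-1\bigr).
\]
Each term is the weight of a square with at most one diagonal, so $C_1$ is planar.

Next, draw inside the square a solid $4$-cycle $m,e,m',e'$ of kinds line, point, line, point. Join its vertices by solid spokes to $p,\ell,p',\ell'$ respectively, and let $\nu$ be the weight of this tile.

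We check that $\nu^2$ is planar. Draw a second such cycle inside the first, and let its four spokes run out to the corners through the four vertices of the first cycle. Delete the original spokes. Now replace each vertex of the first cycle by a small copy of $C_1$. At $m$, for example, the two line corners of this copy are joined to the neighbours of $m$ on the first cycle. One point corner is joined to $p$, and the other to the corresponding line of the second cycle. This copy imposes $p\in m$, passes $m$ along the first cycle, and passes $p$ to the second. The other three vertices are treated in the same way, with points and lines exchanged at $e$ and $e'$. The result has no crossings and counts two independent realizations of the cycle, as required.

Suppose now that $S_0=1$, so that neither $p$ nor $p'$ lies on $\ell$ or $\ell'$. A choice of $e\in\ell$ determines in turn the line $m=ep$, the point $e'=m\cap\ell'$ and the line $m'=e'p'$. The remaining condition is $e\in m'$. If $p=p'$ or $\ell=\ell'$, it always holds, and $\nu=q+1$. Otherwise, note that any realization has $e=e'$ or $m=m'$, so $e=\ell\cap\ell'$ or $e=\ell\cap pp'$. The first choice does give a realization, so $\nu\in\{1,2\}$. Thus, when $S_0=1$,
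\[
[p=p'\text{ or }\ell=\ell']=\frac{(\nu-1)(\nu-2)}{q(q-1)} .
\]
It follows that
\[
C_0=S_0\left([p=p']+[\ell=\ell']-\frac{\nu^2-3\nu+2}{q(q-1)}\right).
\]
Multiplication by $S_0$ only adds edges along the sides of the square, so $C_0$ is planar.
\end{proof}

\begin{proof}[Proof of Lemma \ref{diagrams}]
A dashed edge is the difference between no edge and a solid edge. So in (i) and (ii) we may assume that all edges of $\Delta$ are solid.

\medskip
(i) Replace each vertex of degree greater than $3$ by a tree of vertices of the same kind, so that $\Delta$ stays planar and has maximum degree at most $3$. This does not change $Z(\Delta)$. On a sufficiently fine square grid, draw $\Delta$ with its points at even vertices, its lines at odd vertices, and its edges as internally disjoint paths. We regard any grid graph as a diagram with solid edges, whose even vertices are points and whose odd vertices are lines.

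Let $\Theta$ be the incidence matrix of $\mathbb P^2(\F_q)$, and let $\mathbf J$ be the matrix of ones. Then
\[
\Theta\Theta^T=\Theta^T\Theta=qI+\mathbf J,\qquad \Theta\mathbf J=\mathbf J\Theta=(q+1)\mathbf J.
\]
So a path with $j$ edges and given end values has $q^{\lfloor j/2\rfloor}\varepsilon+\gamma_j$ realizations, where $\gamma_j\in\Z[q]$, and $\varepsilon$ is the indicator of incidence for odd $j$ and of equality for even $j$. Solving for $\varepsilon$ expresses each edge of $\Delta$ as a $\Lambda$-linear combination of its path and no path. It therefore suffices to treat $Z(\Gamma)$ for a grid graph $\Gamma$.

Let $V$ and $E$ be the vertex and edge sets of $\Gamma$. Let $\widetilde Z(\Gamma)$ count the families $(\xi_u)_{u\in V}$ in $\F_q^3$ with $\xi_u\cdot\xi_v=0$ for every edge $uv$. Nonzero vectors are homogeneous coordinates of points and lines. Inclusion--exclusion over the vertices with $\xi_u=0$ gives
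\[
(q-1)^{|V|}Z(\Gamma)=\sum_{S\subset V}(-1)^{|S|}\widetilde Z(\Gamma-S).
\]
Finally, let $\varphi$ be a nontrivial additive character of $\F_q$. Then
\[
\widetilde Z(\Gamma)=q^{-|E|}\sum_Y\sum_{\xi}\varphi\Bigl(\sum_{u,v}Y_{uv}\,\xi_u\cdot\xi_v\Bigr)=q^{3|V|-|E|}\,\kappa(\Gamma).
\]
For the second equality, sum first over the $\xi_u$ with $u$ even. This forces each of the three coordinate vectors of $(\xi_v)_{v\ \rm odd}$ to lie in $\ker Y$. The same formula applies to each $\Gamma-S$, and (i) follows.

\medskip
(ii) Contract the edges between vertices of the same kind, discarding loops. What remains is a set of points $p_i$ and lines $\ell_j$ with some prescribed incidences. Form a rectangular array of tiles, with a row for each point and a column for each line. Turn each tile so that its point corners face west and east and its line corners face north and south, and identify the facing corners of neighbouring tiles. In position $(i,j)$ use $C_1$ if $p_i\in\ell_j$ is prescribed, and $C_0+C_1$ otherwise. Each row then carries a single point, each column carries a single line, and exactly the prescribed incidences are imposed. So the total count is $Z(\Delta)$, and Lemma \ref{cross} gives the claim. If there are no points or no lines, the contracted diagram is already planar.

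\medskip
(iii) After adding variables for intermediate results, we may present $X$ by finitely many variables $z_i$ and equations of the forms
\[
z_i=1,\qquad z_i+z_j=z_k,\qquad z_iz_j=z_k.
\]
Start with four points $O,P,H,V$. For each pair of them, add a line which contains that pair and avoids the other two points. The realizations are the $|\PGL_3(q)|$ projective frames. Given one, use affine coordinates with $O=(0,0)$ and $P=(1,1)$, and with $H$ and $V$ the horizontal and vertical points at infinity. For each variable add a point on $OP$ and not on $HV$, and write it as $(z_i,z_i)$.

Adding the line through two points which are always distinct, or the meet of two lines which are always distinct, does not change the number of realizations. By such steps we obtain the horizontal and vertical lines through $O$, $P$ and each $(z_i,z_i)$, and then the points $(z_i,z_k)$, $(0,z_j)$ and $(1,z_j)$. Each equation is now one incidence:
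\begin{itemize}
\item $z_i=1$ says that $(z_i,z_i)$ lies on $PH$;
\item $z_i+z_j=z_k$ says that $(z_i,z_k)$ lies on the line through $(0,z_j)$ and $OP\cap HV$;
\item $z_iz_j=z_k$ says that $(z_i,z_k)$ lies on the line through $O$ and $(1,z_j)$.
\end{itemize}
With these incidences imposed, each frame extends in exactly $|X(\F_q)|$ ways.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The scheme $X$ is a finite disjoint union of locally closed affine subschemes, and point counts are additive. By Lemmas \ref{diagrams} and \ref{grid}, the function $|\PGL_3(q)|\cdot|X(\F_q)|$ lies in $\T$. Clearing denominators gives the stated formula, with the pairs $r_i,s_i$ in various symmetric groups.

It remains to move a pair $r,s$ from $S_n$ to $S_{n+1}$. Put $n+1$ first in the order which defines $r$, and last in the order which defines $s$. Then $U_r$ is unchanged, while $U_s$ is extended by the normal subgroup of $U_{n+1}(q)$ formed by the last column. The quotient by this subgroup is $U_n(q)$, so the number of double cosets is unchanged.
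\end{proof}

The last proof uses the known description of Borel orbits of square-zero matrices by link patterns, due to Melnikov \cite{Me} and Boos--Reineke \cite{BR}. We include the short argument, since we need it over finite fields and for partial flags.

\begin{proof}[Proof of Theorem \ref{abelian}]
Let $x^2=0$ on $V=\F_q^n$, with image $I$ and kernel $K$, and let $F=(F_j)$ be any partial flag. Choose a basis $(e_\alpha)$ of $I$ adapted to both filtrations $(I\cap F_j)$ and $(xF_j)$. Lift each $e_\alpha$ to $e_\alpha'\in F_j$ with $xe'_\alpha=e_\alpha$ and $j$ minimal. Extend $(e_\alpha)$ to a basis of $K$ adapted to $(K\cap F_j)$. Together with the $e_\alpha'$, this is a basis of $V$ adapted to $F$. So, for flags with given dimensions, the $\GL_n(q)$-orbit of $(x,F)$ is determined by its \emph{type}, the multiset of pairs $(i,j)$ of steps at which $e_\alpha$ and $e_\alpha'$ enter $F$. The type is an invariant, since it can be read from the numbers $\dim(F_i\cap xF_j)$.

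For complete flags the types are the sets $\omega$ of disjoint ordered pairs of distinct elements of $\{1,\dots,n\}$. The flag is $x$-stable exactly when $i<j$ for all $(i,j)\in\omega$, and we then call $\omega$ stable. With $F$ fixed, choosing $x$ of type $\omega$ amounts to choosing $I\subset K$ in a prescribed Schubert cell and an isomorphism $V/K\to I$ in a prescribed Bruhat cell. The number of such $x$ is therefore
\[
m_\omega=(q-1)^{|\omega|}q^{a(\omega)},
\]
with $a(\omega)$ independent of $q$.

Let $(x,F)$ have type $\omega$, and consider the $q+1$ complete flags $F'$ which agree with $F$ except possibly in dimension $i$. Forgetting that step shows that $(x,F')$ has type $\omega$ or $\omega^*$, where $\omega^*$ is obtained by exchanging the labels $i$ and $i+1$. Suppose that $\omega^*\neq\omega$. The number of $F'$ of each type depends only on the type of the partial flag, so by double counting these two numbers are in the ratio $m_\omega:m_{\omega^*}$. They equal $(q+1)/(1+q^{\pm d})$ for a fixed integer $d$. As both are integers for every $q$, we have $|d|=1$, and the two numbers are $1$ and $q$. Thus in every case the number of $F'\neq F$ of each type is given by a polynomial in $\Z[q]$.

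Now let $F$ be the standard flag. The flags in the cell $U/U_w$ correspond bijectively to the galleries starting at $F$ whose steps follow a fixed reduced word for $w$. By the previous paragraph, the number of $x$-stable flags in this cell is a polynomial $f_{w,\omega}\in\Z[q]$ depending only on $w$ and on the type $\omega$ of $(x,F)$.

If $U_r$ is abelian, its pattern contains no two positions $(i,j),(j,k)$, so $x^2=0$ whenever $1+x\in U_r$. Hence $x^2=0$ whenever $1+x\in U$ fixes a point of $U/U_r$. Counting the orbits of $U$ on $U/U_r\times U/U_s$ gives
\[
t_{r,s}=q^{-\binom n2}\sum_{\omega\ \rm stable}m_\omega\,f_{r,\omega}\,f_{s,\omega}\ \in\ \Z[q,q^{-1}].
\]
The part of negative degree takes integer values and tends to $0$ as $q\to\infty$, so it vanishes.
\end{proof}

\section{Applications}
\label{sec:app}

Examples \ref{ex:primes} and \ref{ex:char} together prove Corollary \ref{false}.

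\begin{example}\label{ex:primes}
Let $X$ be defined by $z^3=2$, and fix $m\geq1$. The extension $\Q(\sqrt[3]2)/\Q$ is not normal, so $\sqrt[3]2$ lies in no cyclotomic field. By Chebotarev's density theorem, $|X(\F_p)|$ takes each of the values $0$ and $3$ infinitely often on the primes $p\equiv1\pmod{3m}$. It therefore agrees with no rational function on the large primes $p\equiv1\pmod m$.

Apply Theorem \ref{main} to $X$. Suppose that each $t_{r_i,s_i}$ agreed with a polynomial on the large primes $p\equiv1\pmod{m_i}$. Taking $m=\prod m_i$ would contradict the previous paragraph. This gives Corollary \ref{false} (i).
\end{example}

Now fix a prime $p$. By the rationality of the zeta function \cite{Dw}, every point count has an expression
\[
|X(\F_{p^f})|=\sum_{\alpha\in\C^\times}m_\alpha\alpha^f\qquad(f\geq1),
\]
with finitely many nonzero integers $m_\alpha$. The expression is unique, and we say that $\alpha$ \emph{occurs} if $m_\alpha\neq0$. By \eqref{burnside}, the same applies to $t_{r,s}(p^f)$. If $t_{r,s}$ is a polynomial on the powers of $p$, then only integer powers of $p$ occur in it.

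\begin{proposition}\label{weil}
Suppose that $\alpha$ occurs in $|X(\F_{p^f})|$, and let $r_i,s_i$ be as in Theorem \ref{main}. Then $p^j\alpha$ occurs in $t_{r_i,s_i}(p^f)$ for some $i$ and some $j\in\Z$.
\end{proposition}

\begin{proof}
The sequences $f\mapsto\beta^f$, for $\beta\in\C^\times$, are linearly independent. Multiplication by $q=p^f$ replaces $\beta$ by $p\beta$. So the sequences with $\beta\in p^\Z\alpha$ span a free $\C[q,q^{-1}]$-module of rank $1$, and the projection onto it is $\C[q,q^{-1}]$-linear. The left side of the formula in Theorem \ref{main} has nonzero projection. Hence so does some $t_{r_i,s_i}$.
\end{proof}

\begin{example}\label{ex:char}
Consider the projective cubic curves $y^2=x^3-x$ and $y^2+y=x^3$ over $\Z$. The first is smooth away from $2$ and the second away from $3$. Let $n$ be large enough for Theorem \ref{main} to apply to both. For any prime $p$, one of the curves reduces to an elliptic curve, whose point count is $1+p^f-\alpha^f-\bar\alpha^f$ with $|\alpha|=\sqrt p$. No $p^j\alpha$ is an integer power of $p$. By Proposition \ref{weil}, some $t_{r,s}$ with $r,s\in S_n$ is not a polynomial on the powers of $p$. This gives Corollary \ref{false} (ii).
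\end{example}

\begin{example}
Thompson's question makes sense for the maximal unipotent subgroup $\widetilde U$ of any split reductive group over $\F_q$. Suppose that the Dynkin diagram has a subdiagram of type $A_{n-1}$, and let $Q$ be the unipotent radical of the corresponding parabolic subgroup. Then $\widetilde U=Q\rtimes U_n(q)$, and $\widetilde U\cap{}^w\widetilde U=Q\rtimes U_w$ for $w\in S_n$. So each $t_{r,s}$ is also a double coset number of $\widetilde U$. Universality, and with it the failure of polynomiality, thus holds in types $B$, $C$ and $D$ as well.
\end{example}

\begin{remark}
The construction is effective, but it produces very large $n$, and we do not determine the least $n$ for which Thompson's Conjecture fails. Theorems \ref{main} and \ref{abelian} leave open the subgroups $U_r$ of class $2$, $3$ and $4$. Our argument also does not decide Higman's Conjecture, since it relies on the freedom to choose $r$ and $s$.
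\end{remark}

\end{document}
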